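\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\htheta}{\widehat\theta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Minimax sparsity regret bounds with efficient online algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

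\begin{document}

\begin{abstract}
We study online convex optimization on the unit $\ell_1$-ball of $\R^d$ against sparse comparators. For arbitrary $\mu$-strongly convex losses with gradients bounded by $G$ in sup-norm, we give an algorithm with $\cO(d\ln T)$ operations per round whose average regret against every $s$-sparse point is $\cO(G^2s\ln(dT)/(\mu T))$. It needs neither $s$ nor $\mu$. This answers a question of Gaillard and Wintenberger, whose bound has $\sqrt{sd}$ in place of $s$. We then determine the minimax regret up to universal constants, for all $s,d,T$ and $\mu\le G/4$, and attain it at near-linear cost. The logarithmic gap between the two rates is unavoidable for deterministic first-order algorithms that adapt to $\mu$. Finally, under Łojasiewicz's assumption with multiple optima, we obtain the optimal average risk for every positive exponent, without independence and wherever the optima lie in the ball.
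\end{abstract}

\maketitle

\section{Introduction}

Let $\cB_1=\{\theta\in\R^d:\|\theta\|_1\le1\}$. At each round $t=1,\dots,T$, a learner chooses $\htheta_t\in\cB_1$, after which a possibly random convex loss $\ell_t:\cB_1\to\R$ is revealed. Write $\E_{t-1}$ for the expectation given the past and $F_t=\E_{t-1}[\ell_t]$ for the conditional risk. The learner is judged by its average risk
\begin{equation}\label{eq:risk}
R_T(\theta):=\frac1T\sum_{t=1}^T\big(F_t(\htheta_t)-F_t(\theta)\big),\qquad\theta\in\cB_1 .
\end{equation}
In the \emph{adversarial} setting the losses form an arbitrary deterministic sequence, and \eqref{eq:risk} is the average regret. Throughout, the horizon $T$ and the constant $G$ of the following assumption are known.
\begin{enumerate}[label=(A\arabic*)]
\item \emph{Lipschitz loss:} $\ell_t$ has a subgradient $\nabla\ell_t(\theta)$ with $\|\nabla\ell_t(\theta)\|_\infty\le G$ at every $\theta\in\cB_1$.
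\end{enumerate}
We want bounds governed by the sparsity of the comparator, and algorithms whose cost per round is nearly linear in $d$.\footnote{A vector $\theta$ is $s$-sparse if $\|\theta\|_0\le s$, and $\theta_S$ is its restriction to the coordinates in $S$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants only. Strong convexity and $\dist$ refer to the Euclidean norm, $\clip$ is the projection on $[-1,1]$, and $0^0=1$.}

\para{Related work}
The exponentiated gradient algorithm (EG) \cite{KW97,CBL06} guarantees $R_T(\theta)\le G\sqrt{2\ln(2d)/T}$. For $\mu$-strongly convex losses, gradient descent \cite{HAK07} gives the order $dG^2\ln T/(\mu T)$ under (A1), and the factor $\ln T$ is necessary even for i.i.d.\ losses \cite{HK14}. Rates of order $\|\theta\|_0\ln(dT)/T$ are known for exp-concave losses, through exponential weights that are not computationally efficient (see \cite{G13} and \cite[App.~A]{GW18}).

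The closest work is that of Gaillard and Wintenberger \cite{GW18}. For adversarial $\mu$-strongly convex losses and $s$-sparse $\theta$, their efficient algorithm BOA+ satisfies, up to logarithms of $T$,
\begin{equation}\label{eq:boaplus}
R_T(\theta)\lesssim\min\bigg\{G\sqrt{\frac{\ln d}T},\ \sqrt{\frac s\mu}\Big(G\sqrt{\frac{\ln d}T}\Big)^{3/2},\ \frac{\sqrt{sd}\,G^2\ln d}{\mu T}\bigg\}
\end{equation}
\cite[Thm.~3.3]{GW18}. They ask whether an efficient algorithm can reach $\widetilde\cO(s/T)$ in this setting. For i.i.d.\ losses that are weakly exp-concave (parameter $\alpha$) and satisfy Łojasiewicz's assumption (parameters $\mu,\beta$), they state for their algorithm SABOA that, with probability $1-e^{-x}$,
\begin{equation}\label{eq:saboa}
R_T(\theta^*)\lesssim\bigg(\frac{\ln d+\ln\ln(GT)+x}T\Big(\frac1\alpha+\frac{G^2}\mu\min\Big\{d_0^2,\frac{d_0}{\gamma^2}\Big\}\Big)\bigg)^{\frac1{2-\beta}}
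\end{equation}
\cite[Thm.~3.4]{GW18}. Here all optima $\theta^*$ are $d_0$-sparse with $\|\theta^*\|_1\le1-\gamma$. Under quadratic growth, several stochastic algorithms have an error linear in $d_0$ \cite{ANW12,SWL14,GW17,JKT20,IBJP22}; see also \cite{SZZ26} for regression with dependent data. They rely on a fixed sparse optimum of the risk, which an adversarial sequence does not have.

Universal algorithms \cite{EKH21,WLZ19,CO18} adapt to an unknown curvature. The coordinate version of MetaGrad \cite{EKH21} works on boxes and pays for all $d$ coordinates. The bound of Cutkosky and Orabona \cite[Sec.~6]{CO18} can be written in terms of $\sum_t\|\htheta_t-\theta\|_1^2$. One can deduce from it a sparse rate, with a product of logarithms, when $\|\theta\|_1=1$, because then $\|\htheta_t-\theta\|_1\le2\sqrt s\|\htheta_t-\theta\|_2$. This inequality fails inside the ball.

Our construction uses known components: the ML-Prod update \cite{GSE14}; a prior concentrated on one expert \cite{EKMW08}; a regret of order $1/d$ at the origin on each coordinate \cite{SM12}; the quadratic surrogate of \cite{EKH21,WLZ19}; and the constraint reduction of \cite{CO18}, in which we keep a negative distance term as \cite{YWZZ24} do in Euclidean norm.

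\para{Contributions and outline of the paper}
Gradient descent on a cube acts separately on the coordinates, so a single run contains the runs on all $2^d$ supports. It remains to decide, coordinate by coordinate, whether to follow it or to stay at zero. Section~\ref{sec:one} treats this scalar problem. Section~\ref{sec:ball} transfers the result to $\cB_1$ and derives the following.
\begin{itemize}[label={-},leftmargin=15pt]
\item A second-order bound that involves only the support of the comparator (Theorem~\ref{thm:master}). It gives the adversarial rate $G^2s\ln(dT)/(\mu T)$ with $s$ and $\mu$ unknown (Theorem~\ref{thm:adv}), and so answers the question of \cite{GW18}.
\item The minimax adversarial regret in all regimes, attained efficiently (Theorem~\ref{thm:minimax}), and the price of not knowing $\mu$ for deterministic first-order algorithms (Theorem~\ref{thm:price}).
\item An improvement of \eqref{eq:saboa} that is linear in $d_0$, does not involve $\gamma$ and allows dependent data (Theorem~\ref{thm:loja}), with a matching lower bound (Theorem~\ref{thm:lojalow}).
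\end{itemize}

\section{Aggregation on a single coordinate}\label{sec:one}

We first recall ML-Prod \cite{GSE14}. Finitely many experts $j$ have prior weights $w_1^j=\pi_j>0$ that sum to one, and learning rates $\eta_j>0$. At round $t$ they propose points $y_t^j$. The learner forms $z_t$, receives a gradient $h_t$ and updates its weights:
\begin{equation}\label{eq:prod}
z_t=\frac{\sum_j\eta_jw_t^jy_t^j}{\sum_j\eta_jw_t^j},\qquad r_t^j=h_t^\top(z_t-y_t^j),\qquad w_{t+1}^j=w_t^j(1+\eta_jr_t^j).
\end{equation}

\begin{lemma}\label{lem:prod}
If $|\eta_jr_t^j|\le1/2$ for all $j$ and $t$, then for every $j$
\[
\eta_j\sum_{t=1}^Tr_t^j-\eta_j^2\sum_{t=1}^T(r_t^j)^2\le\sum_{t=1}^T\ln(1+\eta_jr_t^j)\le\ln\frac1{\pi_j}.
\]
\end{lemma}
\begin{proof}
Since $\sum_j\eta_jw_t^jr_t^j=0$, the weights stay positive and sum to one, so $w_{T+1}^j\le1$. The first inequality is $v-v^2\le\ln(1+v)$ for $|v|\le1/2$.
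\end{proof}

Our experts are scalar gradient descents that are pulled towards the learner's point $z_t$. The pull creates a negative term, which will cancel the second-order term of Lemma~\ref{lem:prod}.

\begin{lemma}[anchored descent]\label{lem:descent}
Let $0<\kappa\le1/4$, $\tau>0$ and $y_1,h_t,z_t\in[-1,1]$. Define
\begin{equation}\label{eq:descent}
y_{t+1}=\clip\Big(y_t-\frac{h_t+2\kappa(y_t-z_t)}{2\kappa(\tau+t)}\Big).
\end{equation}
Then for all $n\ge1$ and $u\in[-1,1]$,
\[
\sum_{t=1}^nh_t(y_t-u)\le\kappa\sum_{t=1}^n\big[(z_t-u)^2-(z_t-y_t)^2\big]+\kappa\tau(y_1-u)^2+\frac1\kappa\ln\Big(1+\frac n\tau\Big).
\]
\end{lemma}
\begin{proof}
Let $f_t(y)=h_ty+\kappa(y-z_t)^2$, so that $|f_t'(y_t)|\le2$. As $\clip$ does not increase the distance to $u$,
\begin{align*}
f_t(y_t)-f_t(u)&=f_t'(y_t)(y_t-u)-\kappa(y_t-u)^2\\
&\le\kappa(\tau+t-1)(y_t-u)^2-\kappa(\tau+t)(y_{t+1}-u)^2+\frac1{\kappa(\tau+t)}.
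\end{align*}
Summing over $t$ gives the claim.
\end{proof}

The \emph{scalar learner} applies \eqref{eq:prod} to experts $j=0,\dots,J$, with rates $\eta_j\le1/16$. Expert $0$ always proposes $0$. Expert $j\ge1$ starts from $0$ and follows \eqref{eq:descent} with $\kappa=\eta_j$ and $\tau=\tau_j$. Lemma~\ref{lem:prod} for $j=0$, and the sum of the two lemmas for $j\ge1$, give the following.

\begin{proposition}\label{prop:scalar}
If $|h_t|\le1$ for all $t$, then $|z_t|\le1$, and for all $j\ge1$ and $u\in[-1,1]$,
\begin{align}
\sum_{t=1}^T\big[h_tz_t-\eta_0z_t^2\big]&\le\frac1{\eta_0}\ln\frac1{\pi_0},\label{eq:zero}\\
\sum_{t=1}^T\big[h_t(z_t-u)-\eta_j(z_t-u)^2\big]&\le\eta_j\tau_ju^2+\frac1{\eta_j}\ln\frac{1+T/\tau_j}{\pi_j}.\label{eq:nonzero}
\end{align}
\end{proposition}

When $\pi_0$ is close to one, a coordinate on which the comparator vanishes costs almost nothing, and any other coordinate costs a logarithm.

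\section{Sparse regret in the unit \texorpdfstring{$\ell_1$}{l1}-ball}\label{sec:ball}

\subsection{A second-order bound on the support}

Algorithm~\ref{alg:gad} runs one scalar learner per coordinate and rescales the resulting vector into $\cB_1$. It uses one gradient and $\cO(dJ)$ operations per round.

\begin{algorithm}[ht]
\caption{GAD -- Gated Anchored Descent}\label{alg:gad}
\textbf{Inputs:} $G$, $(\pi_j,\eta_j)_{0\le j\le J}$ and $(\tau_j)_{1\le j\le J}$. Start $d$ scalar learners.\\
For $t=1,\dots,T$:
\begin{itemize}[label={--},nosep]
\item collect their outputs in $z_t\in[-1,1]^d$ and predict $\htheta_t=z_t/\max\{1,\|z_t\|_1\}$;
\item observe $g_t=\nabla\ell_t(\htheta_t)$ and set $h_t=\big(g_t+2G\sign(z_t)\mathbf 1_{\{\|z_t\|_1>1\}}\big)/(3G)$;
\item send $h_{t,i}\in[-1,1]$ to the $i$-th learner.
\end{itemize}
\end{algorithm}

\begin{lemma}\label{lem:reduction}
If $\|g_t\|_\infty\le G$, then for all $\theta\in\cB_1$ and $\kappa_1,\dots,\kappa_d\in[0,1/6]$,
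\[
g_t^\top(\htheta_t-\theta)-6G\sum_{i=1}^d\kappa_i(\htheta_{t,i}-\theta_i)^2\le3G\sum_{i=1}^d\big[h_{t,i}(z_{t,i}-\theta_i)-\kappa_i(z_{t,i}-\theta_i)^2\big].
\]
\end{lemma}
\begin{proof}
If $\|z_t\|_1>1$, then $\sign(z_t)^\top(z_t-\theta)\ge\|z_t\|_1-1=\|z_t-\htheta_t\|_1$. Otherwise $z_t=\htheta_t$. In both cases,
\[
3Gh_t^\top(z_t-\theta)\ge g_t^\top(\htheta_t-\theta)+G\|z_t-\htheta_t\|_1 .
\]
Moreover $|z_{t,i}-\htheta_{t,i}|\le1$, so $(z_{t,i}-\theta_i)^2\le2(\htheta_{t,i}-\theta_i)^2+2|z_{t,i}-\htheta_{t,i}|$. The term $G\|z_t-\htheta_t\|_1$ absorbs the last summands because $6\kappa_i\le1$.
\end{proof}

The \emph{default tuning} depends only on $d$ and $T$. It is $J=1+\lceil\log_2T\rceil$ and
\[
\eta_0=\frac1{16dT},\quad\pi_0=1-\frac{\eta_0}d,\qquad\eta_j=2^{-j-3},\quad\pi_j=\frac{\eta_0}{dJ},\quad\tau_j=1\quad(j\ge1).
\]

\begin{theorem}\label{thm:master}
Let $L=3\ln(4dT)$. For every sequence with $\|g_t\|_\infty\le G$, GAD with the default tuning satisfies, for all $\theta\in\cB_1$, $S\subseteq\{1,\dots,d\}$ and $\eta\in(0,1/16]$,
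\[
\sum_{t=1}^Tg_t^\top(\htheta_t-\theta)\le6G\eta\sum_{t=1}^T\big\|(\htheta_t-\theta)_S\big\|_2^2+\frac{6GL|S|}\eta+69G\|\theta_{S^c}\|_1\sqrt{LT}+9G .
\]
\end{theorem}
\begin{proof}
Fix a coordinate $i$, and let $A(u)=\sum_th_{t,i}(z_{t,i}-u)\le2T$. By \eqref{eq:zero}, $A(0)\le\eta_0T+2/d\le3/d$. Since $J\le T$, the right-hand side of \eqref{eq:nonzero} is at most $(2^{-8}+\ln(32d^2T^3))/\eta_j\le L/\eta_j$. Choosing $\eta_j\in(\eta/2,\eta]$ gives
\begin{equation}\label{eq:A}
A(u)\le\eta\sum_{t=1}^T(z_{t,i}-u)^2+\frac{2L}\eta .
\end{equation}
If no such $j$ exists, then $\eta<1/(16T)$ and \eqref{eq:A} is trivial.

When $T\ge128L$, take $\eta=\sqrt{L/(2T)}$ in \eqref{eq:A}; otherwise use $A\le2T$. Either way $A(\pm1)\le23\sqrt{LT}$. As $A$ is affine, $A(u)\le3/d+23|u|\sqrt{LT}$ on $[-1,1]$. Now apply Lemma~\ref{lem:reduction} with $\kappa_i=\eta\mathbf 1_{\{i\in S\}}$, using \eqref{eq:A} on $S$ and the last bound outside $S$.
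\end{proof}

\subsection{Sparsity regret bound for adversarial losses}

Under (A1), a $\mu$-strongly convex function on $\cB_1$ has $\mu\le G$, as one sees by comparing its subgradients at two opposite vertices.

\begin{theorem}\label{thm:adv}
Assume (A1), and let the losses be adversarial and $\mu$-strongly convex. Then GAD with the default tuning satisfies, for all $\theta\in\cB_1$,
\begin{equation}\label{eq:adv}
R_T(\theta)\le\frac{9G}T+\sum_{i=1}^d\min\bigg\{\frac{96G^2L}{\mu T},\ 69G|\theta_i|\sqrt{\frac LT}\bigg\}.
\end{equation}
In particular, for every $s\ge1$ and every $s$-sparse $\theta\in\cB_1$,
\[
R_T(\theta)\lesssim\Psi^{\rm ad}:=\min\bigg\{G,\ G\sqrt{\frac{\ln(4dT)}T},\ \frac{G^2s\ln(4dT)}{\mu T}\bigg\}.
\]
If the losses are random and only the risks $F_t$ are $\mu$-strongly convex, these bounds hold for $\E[R_T(\theta)]$.
\end{theorem}
\begin{proof}
We have $F_t(\htheta_t)-F_t(\theta)\le\E_{t-1}[g_t]^\top(\htheta_t-\theta)-\frac\mu2\|\htheta_t-\theta\|_2^2$. Apply Theorem~\ref{thm:master} with $\eta=\mu/(16G)$, so that $6G\eta\le\mu/2$. Take for $S$ the coordinates where the first term of the minimum is the smaller one. For random losses, take expectations. Finally, $R_T(\theta)\le2G$ always holds.
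\end{proof}

Up to logarithms of $T$, the rate $\Psi^{\rm ad}$ is below each of the three terms of \eqref{eq:boaplus}. It saves a factor $\sqrt{d/s}$ on the last one. Inequality \eqref{eq:adv} also covers approximately sparse comparators.

As an example with random losses, take $\ell_t(\theta)=(Y_t-\theta^\top X_t)^2$ with $\|X_t\|_\infty\le1$, $|Y_t|\le1$ and $\E_{t-1}[X_tX_t^\top]\succeq\sigma I$. We get $\E[R_T(\theta)]\lesssim s\ln(4dT)/(\sigma T)$ with no model for the responses.

\begin{remark}
Let $S$ be the support of $\theta$ and $\mu\le G$. The bound $G^2s\ln(4dT)/(\mu T)$ only requires the strong convexity inequality towards $\theta$, with $\|(\htheta_t-\theta)_S\|_2^2$ in place of $\|\htheta_t-\theta\|_2^2$. If $\|\theta\|_1=1$, the directions $v=\htheta_t-\theta$ satisfy $\|v_{S^c}\|_1\le\|v_S\|_1$, so a restricted eigenvalue condition is enough.
\end{remark}

\subsection{The minimax rate and the price of adaptation}

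We now settle the logarithmic factors. Define
\[
\mathcal R_T(s,\mu)=\inf_{\text{algorithms}}\ \sup_{\ell_1,\dots,\ell_T}\ \sup_{\theta\in\cB_1,\ \|\theta\|_0\le s}\E[R_T(\theta)] ,
\]
where the losses are deterministic, $\mu$-strongly convex and satisfy (A1). The algorithms may be randomized, may see the past losses entirely, and have unlimited computing power. We take $\mu\le G/4$ to stay away from the extreme value $\mu=G$.

\begin{theorem}\label{thm:minimax}
Let $1\le s\le d$, $T\ge1$, $0<\mu\le G/4$ and $\varrho=\mu\sqrt T/G$. Then
\[
\mathcal R_T(s,\mu)\asymp\Psi:=\min\bigg\{G,\ G\sqrt{\frac1T\ln\Big(e+\frac d{1+\varrho}\Big)},\ \frac{G^2s}{\mu T}\ln\Big(\frac{ed}s\Big(1+\frac\varrho s\Big)\Big)\bigg\}.
\]
The upper bound is attained by EG or by a suitable tuning of GAD, with $\cO(d\ln(2d))$ operations per round.
\end{theorem}

The proof is in Appendix~\ref{app:minimax}. In the third term, the cost $s\ln(ed/s)$ of finding the support and the cost $s\ln(1+\varrho/s)$ of learning the values add up instead of multiplying. The second term comes from Maurey's sparsification, as in regression on $\ell_1$-balls \cite{RT11,GY14}.

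The rates $\Psi^{\rm ad}$ and $\Psi$ have the same order when $d\ge T^2$, and also when $T\to\infty$ with the other parameters fixed. In between they can differ by a logarithmic factor. The next theorem shows that this factor is a cost of adapting to $\mu$. We call an algorithm \emph{deterministic first-order} if $\htheta_t$ is a function of $g_1,\dots,g_{t-1}$, given $G,d,T$. Both EG and GAD are of this kind.

\begin{theorem}\label{thm:price}
Let $1\le B\le\min\{d/4096,\,T^{1/8}\}$. Suppose that a deterministic first-order algorithm satisfies $R_T(0)\le BG^2/(\mu T)$ for every $\mu\in(0,G/4]$ and all $\mu$-strongly convex losses satisfying (A1). Then for every $1\le s\le d$ and every $\mu\in(0,G/4]$, there are such losses and an $s$-sparse $\theta\in\cB_1$ with $R_T(\theta)\gtrsim\Psi^{\rm ad}$.
\end{theorem}

The proof is in Appendix~\ref{app:price}. By \eqref{eq:adv}, GAD meets the hypothesis with $B=3$ once $d$ and $T$ exceed universal constants. Among the algorithms covered by the theorem, its rate therefore cannot be improved at any pair $(s,\mu)$.

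An algorithm attaining $\Psi$ for $s=1$ and all $\mu$ would meet the hypothesis with $B\asymp\ln(dT)$, provided $d\gg\ln T$ and $\ln d\ll\ln T$. Taking $\mu=G/\sqrt T$ shows that, in this range, no deterministic first-order algorithm does so.

\subsection{Sparsity risk bound under Łojasiewicz's assumption}

We use the following versions of the assumptions of \cite{GW18}, with a common exponent $\beta\in[0,1]$. The losses need not be independent or identically distributed.
\begin{enumerate}[label=(A\arabic*),start=2]
\item \emph{Weak exp-concavity:} there is $\alpha>0$ such that for all $t$ and $\theta,\theta'\in\cB_1$, the variable $r=\nabla\ell_t(\theta)^\top(\theta-\theta')$ satisfies
\[
\alpha\E_{t-1}[r^2]\le\big(\E_{t-1}[r]-F_t(\theta)+F_t(\theta')\big)^\beta .
\]
\item \emph{Łojasiewicz's inequality:} there are a deterministic nonempty closed convex set $\Theta^*\subseteq\cB_1$, whose points minimize every $F_t$, and $0<\mu\le(2G)^\beta$ such that for all $t$ and $\theta\in\cB_1$,
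\[
\mu\dist(\theta,\Theta^*)^2\le\Big(F_t(\theta)-\min_{\cB_1}F_t\Big)^\beta .
\]
\end{enumerate}
Both follow from the hypotheses of \cite[Thm.~3.4]{GW18}: the first by Jensen's inequality, the second because $\mu\le1\le2G$ there. Let $d_0$ be the smallest positive integer such that all points of $\Theta^*$ are $d_0$-sparse, and let $\theta^*$ be any of these points.

When the optimum is unique, the algorithm of Theorem~\ref{thm:adv} applies as it is, and (A2) is not needed.

\begin{proposition}
Under (A1) and (A3) with $\Theta^*=\{\theta^*\}$, GAD with the default tuning satisfies $\E[R_T(\theta^*)]\lesssim\zeta:=(G^2d_0L/(\mu T))^{1/(2-\beta)}$.
\end{proposition}
\begin{proof}
We may assume $\zeta\le G$. Let $\Delta_t=F_t(\htheta_t)-F_t(\theta^*)$ and $\eta=\mu\zeta^{1-\beta}/(32G)\le1/16$. By (A3),
\[
6G\eta\|\htheta_t-\theta^*\|_2^2\le\tfrac12\zeta^{1-\beta}\Delta_t^\beta\le\tfrac12(\Delta_t+\zeta).
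\]
Also $GLd_0/\eta=32T\zeta$. Take expectations in Theorem~\ref{thm:master}, with $S$ the support of $\theta^*$.
\end{proof}

With multiple optima, the predictions may move along $\Theta^*$, and (A3) no longer controls $\|\htheta_t-\theta^*\|_2$. Algorithm~\ref{alg:prox} creates the missing curvature with a proximal term, recentered on sessions of doubling length. It restarts the descents but keeps the weights, so the support is paid for only once.

\begin{algorithm}[ht]
\caption{Prox-GAD}\label{alg:prox}
\textbf{Parameters:} an integer $1\le k\le d$, $\eta\in(0,1/64]$ and $b\in[0,1/2]$.\\
Split the rounds into consecutive sessions $I_0,\dots,I_M$ of lengths $n_m=k2^m$, the last one being truncated at $T$. Set $\kappa_m=\min\{1/64,\ \eta2^{b(M-m)}\}$.\\
Run GAD with $2G$ in place of $G$, $J=1$, $\eta_0=\eta_1=\eta$ and $\pi_1=1-\pi_0=k/(2d)$, with the following changes in session $m$:
\begin{itemize}[label={--},nosep]
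\item let $c_m$ be the average of the predictions over $I_{m-1}$, with $c_0=0$;
\item on coordinate $i$, restart the descent \eqref{eq:descent} and its clock from $c_{m,i}$, with $\kappa=\kappa_m$ and $\tau=n_m$, leaving the weights unchanged;
\item replace $g_t$ by $g_t'=g_t+24G\kappa_m(\htheta_t-c_m)$.
\end{itemize}
\end{algorithm}

To remove the parameters, let $N=7+\lceil\log_2T\rceil$ and run one copy of Prox-GAD, on its own gradients, for each triple with
\[
k\in\{\min(2^i,d):i\ge0\},\qquad\eta\in\{2^{-6},\dots,2^{-N}\},\qquad b\in\{0,2^{-1},\dots,2^{-N}\}.
\]
The \emph{aggregated algorithm} predicts with \eqref{eq:prod} in $\R^d$, where $h_t$ is the gradient of $\ell_t$ at its own prediction. Its experts are all pairs formed by a copy and a rate $2^{-i}/G$, $2\le i\le N$, with the uniform prior. Each round takes $\mathrm{polylog}(dT)$ gradients and $d\,\mathrm{polylog}(dT)$ operations. Define
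\[
\Lambda=\min\Big\{\frac1{1-\beta},\,\ln(eT)\Big\},\qquad H=\ln\frac{ed}{d_0}+\Lambda,\qquad\eps=\Big(\frac{G^2d_0H}{\mu T}\Big)^{\frac1{2-\beta}} .
\]

\begin{theorem}\label{thm:loja}
Assume (A1) and (A3).
\begin{enumerate}[label=(\roman*)]
\item For a triple $(k,\eta,b)$ that depends only on $G,d,T,d_0,\mu,\beta$, Prox-GAD satisfies $\E[R_T(\theta^*)]\lesssim\eps$.
\item If (A2) also holds, then for every $x>0$, with probability at least $1-2e^{-x}$, the aggregated algorithm satisfies
\[
R_T(\theta^*)\lesssim\eps+\Big(\frac X{\alpha T}\Big)^{\frac1{2-\beta}}+\frac{GX}T,\qquad X=\ln\ln(16dT)+x .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:loja}. Compared with \eqref{eq:saboa}, the factor $\min\{d_0^2,d_0/\gamma^2\}$ becomes $d_0$. The deviation $x$ no longer multiplies $d_0/\mu$, and $1/\alpha$ no longer multiplies $\ln d$.

The proof of \eqref{eq:saboa} bounds one doubling session at a time. Summing over sessions multiplies the result by a factor of order $\Lambda$, which is not displayed in \cite{GW18}. Here $\Lambda$ is only added to $\ln(ed/d_0)$, and the next theorem shows that it cannot be removed.

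\begin{theorem}\label{thm:lojalow}
Let $1\le d_0\le d$, $\mu\le G^\beta/2048$ and $\eps\le G\min\{1,e^{-\Lambda/4}\sqrt{H/T}\}$. For every algorithm, there are i.i.d.\ losses satisfying (A1) and (A3), with a unique $d_0$-sparse optimum $\theta^*$, such that $\E[R_T(\theta^*)]\gtrsim\eps$.
\end{theorem}

For each $\beta\in(0,1]$, the condition on $\eps$ holds for all large $T$. The proof is in Appendix~\ref{app:lojalow}.

\section*{Conclusion}
For strongly convex adversarial losses on $\cB_1$, the minimax sparsity regret can be attained in nearly linear time, so efficiency costs at most a constant factor. Three points remain open. The lower bound on adaptation does not cover randomized algorithms or algorithms that see the whole loss. With multiple optima, our adaptive bound still uses (A2), and we have not shown that its term in $\alpha$ is optimal. Finally, our sparse rates need Euclidean curvature or growth, and say nothing about losses that are only exp-concave.

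\appendix

\section{A lower bound for quadratic losses}

The next proposition underlies Theorems~\ref{thm:minimax} and~\ref{thm:lojalow}. Its bound on the mutual information is due to Haussler and Opper \cite{HO97}; we include the short argument.

\begin{proposition}\label{prop:low}
Let $k,m\ge1$ be integers with $km\le d$, let $0<\nu\le G/4$ and $0<a\le1/k$, and assume that $q:=a\nu\sqrt T/G$ satisfies $q^2\ge64\ln(em)$. Let $\psi\ge0$ be convex, with subgradients bounded by $G/4$ in sup-norm, and zero on $\{\|\theta\|_2\le a\sqrt k\}$. For $\theta^*\in\cB_1$, consider the i.i.d.\ losses
\[
\ell_t(\theta)=\frac\nu2\|\theta\|_2^2-\xi_t^\top\theta+\psi(\theta),
\]
where $\xi_t\in\{\pm G/2\}^d$ has independent coordinates and mean $\nu\theta^*$. They are $\nu$-strongly convex and satisfy (A1). For every algorithm, there is a $k$-sparse $\theta^*\in\cB_1$ with $\|\theta^*\|_2\le a\sqrt k$ such that
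\[
T\,\E[R_T(\theta^*)]\gtrsim\frac{G^2k}\nu\ln(mq).
\]
\end{proposition}
\begin{proof}
The gradients are bounded by $\nu+G/2+G/4\le G$. For $\theta\in\cB_1$, let $P_\theta$ be the law of $\xi_t$ when its mean is $\nu\theta$. Under $P_\theta$, coordinate $i$ is positive with probability $1/2+\nu\theta_i/G\in[1/4,3/4]$.

Two Bernoulli laws with parameters $p,p'\in[1/4,3/4]$ have divergence at most $\frac{16}3(p-p')^2$ and Hellinger affinity at most $e^{-(p-p')^2/2}$. Let $p_\theta$ be the mass function of $P_\theta^{\otimes T}$. Then
\begin{equation}\label{eq:div}
\KL(P_\theta,P_{\theta'})\le\frac{16\nu^2}{3G^2}\|\theta-\theta'\|_2^2,\qquad\sum_\xi\sqrt{p_\theta(\xi)p_{\theta'}(\xi)}\le\exp\Big(-\frac{q^2}{2a^2}\|\theta-\theta'\|_2^2\Big).
\end{equation}

Fix $k$ disjoint blocks of $m$ coordinates, and draw $\theta^*$ from the following prior $\Pi$. Independently in each block, one uniformly chosen coordinate receives a uniform value in $[a/2,a]$. All other coordinates are zero. Let $I$ be the mutual information between $\theta^*$ and $\xi=(\xi_1,\dots,\xi_T)$.

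\emph{The risk dominates $I$.} We may condition on the internal randomness of the algorithm, so that $\htheta_t$ is a function of $\xi_1,\dots,\xi_{t-1}$. Then $Q(\xi)=\prod_tP_{\htheta_t}(\xi_t)$ is a probability distribution. The excess risk of $\theta$ equals $\frac\nu2\|\theta-\theta^*\|_2^2+\psi(\theta)$. By the chain rule and \eqref{eq:div},
\[
I\le\E_{\theta^*}\big[\KL(P_{\theta^*}^{\otimes T},Q)\big]\le\frac{32\nu}{3G^2}\,T\,\E[R_T(\theta^*)],
\]
where the last expectation includes the prior.

\emph{Lower bound on $I$.} Let $\theta'\sim\Pi$ be independent of the rest. For each $\xi$, the map $\theta\mapsto\sqrt{p_\theta(\xi)}/\E_{\theta'}\sqrt{p_{\theta'}(\xi)}$ is a density with respect to $\Pi$. The posterior has a nonnegative divergence from it. Together with Jensen's inequality and \eqref{eq:div}, this gives
\[
I\ge\E\ln\frac{\sqrt{p_{\theta^*}(\xi)}}{\E_{\theta'}\sqrt{p_{\theta'}(\xi)}}\ge-\E_{\theta^*}\ln\E_{\theta'}\exp\Big(-\frac{q^2}{2a^2}\|\theta^*-\theta'\|_2^2\Big).
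\]
The inner expectation is a product over the blocks. According to whether or not $\theta'$ selects the same coordinate as $\theta^*$, each factor is at most
\[
\frac{2\sqrt{2\pi}}{mq}+e^{-q^2/4}\le\frac6{mq}.
\]
Here we used $e^{-q^2/8}\le\min\{1/m,1/(2q)\}$. As $mq\ge8$, we get $I\ge k\ln(mq/6)\ge\frac k8\ln(mq)$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}
Write $H_k=\ln\big(\frac{ed}k(1+\frac\varrho k)\big)\ge1$ and $\lambda=\ln(e+\frac d{1+\varrho})\ge1$.

\emph{Upper bound.} The bound $2G$ is trivial. For an integer $1\le k\le d$, run GAD with $J=1+\lceil\log_2k\rceil$, all rates $\eta_0,\dots,\eta_J$ equal to $\eta=\mu/(16G)$, and
\[
\tau_j=\frac{k^2}{4^j\eta^2},\qquad\pi_j=\frac k{2d}2^{-j}\quad(j\ge1).
\]
Then $\pi_0\ge1-k/(2d)$, and the right-hand side of \eqref{eq:zero} is at most $k/(d\eta)$.

For $0<|u|\le1$, let $j\le J$ be the smallest positive integer with $2^j\ge k|u|$. Then $2^j\le2e^{k|u|}$ and $\eta\tau_ju^2\le1/\eta$. Since $\eta\sqrt T\le\varrho$, the right-hand side of \eqref{eq:nonzero} is at most
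\[
\frac1\eta\Big[1+\ln\Big(\frac{2d}k\,8^j\Big(1+\frac\varrho k\Big)^2\Big)\Big]\le\frac{4H_k+3k|u|}\eta .
\]
Summing over the coordinates, every $k$-sparse $u\in\cB_1$ satisfies
\[
\Phi(u):=\sum_{t=1}^T\big[h_t^\top(z_t-u)-\eta\|z_t-u\|_2^2\big]\le\frac{k+4kH_k+3k}\eta\le\frac{8kH_k}\eta .
\]
By Lemma~\ref{lem:reduction} and strong convexity, $TR_T(\theta)\le3G\Phi(\theta)$. The choice $k=s$ gives the third term of $\Psi$.

Now let $\theta\in\cB_1$ be arbitrary. Let $u$ be the average of $k$ independent random vectors with mean $\theta$ and values in $\{0,\pm e_1,\dots,\pm e_d\}$. Then $u\in\cB_1$ is $k$-sparse and $\E\|u-\theta\|_2^2\le1/k$. Hence $\Phi(\theta)\le\E[\Phi(u)]+\eta T/k$, and
\begin{equation}\label{eq:maurey}
TR_T(\theta)\lesssim\frac{G^2}\mu\Big(\frac{\varrho^2}k+kH_k\Big).
\end{equation}
We obtain the second term of $\Psi$ in three cases, using $G^2\varrho/\mu=G\sqrt T$.
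\begin{itemize}[label={--},leftmargin=15pt]
\item If $\sqrt\lambda\le\varrho\le d$, take $k=\lceil\varrho/\sqrt\lambda\rceil\le2\varrho/\sqrt\lambda$. As $d/\varrho\le2e^\lambda$, we have $H_k\lesssim\lambda$, and \eqref{eq:maurey} gives $TR_T(\theta)\lesssim G\sqrt{T\lambda}$.
\item If $\varrho<\sqrt\lambda$, then $d\le(1+\sqrt\lambda)e^\lambda$. So $\ln(2d)\lesssim\lambda$, and EG gives the claim.
\item If $\varrho>d$, then $sH_s\le d+\varrho\le2\varrho$. The third term of $\Psi$ is then at most twice the second.
\end{itemize}

\emph{Lower bound.} We use Proposition~\ref{prop:low} with $\psi=0$ and $\nu\ge\mu$. Since $\theta^*$ is not random, a lower bound for i.i.d.\ losses yields one for some deterministic sequence. Call an integer $1\le k\le s$ \emph{admissible} if $\varrho^2\ge64k^2\ln(ed/k)$. For such a $k$, the choice $\nu=\mu$, $a=1/k$, $m=\lfloor d/k\rfloor$ gives $q=\varrho/k\ge8$ and $\ln(mq)\gtrsim H_k$. Hence
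\begin{equation}\label{eq:adm}
T\mathcal R_T(s,\mu)\gtrsim G^2kH_k/\mu .
\end{equation}
If $s$ is admissible, we are done.

Suppose next that the largest admissible $k$ exists and is smaller than $s$. As $k+1$ is not admissible, $\varrho^2\le256k^2\ln(ed/k)$. As $k\le\varrho$, we have $\lambda\le2\ln(ed/k)$. Thus $kH_k\ge k\ln(ed/k)\gtrsim\varrho\sqrt\lambda$, and \eqref{eq:adm} gives the second term of $\Psi$.

In the remaining case $k=1$ is not admissible, that is, $\varrho^2<64\ln(ed)$.
\begin{itemize}[label={--},leftmargin=15pt]
\item If $T\ge1024\ln(ed)$, take $k=a=1$, $m=d$ and $\nu=8G\sqrt{\ln(ed)/T}\in[\mu,G/4]$. We get $T\mathcal R_T\gtrsim G\sqrt{T\ln(ed)}\gtrsim G\sqrt{T\lambda}$.
\item If $1024\le T<1024\ln(ed)$, take $k=a=1$, $\nu=G/4$, and the largest $m$ with $1024\ln(em)\le T$. Then $m<d$ and $\ln(mq)\ge\ln(e(m+1))>T/1024$, so $\mathcal R_T\gtrsim G$.
\item If $T<1024$, let all the losses equal $\frac\mu2\|\theta\|_2^2-\frac G2\sigma\theta_1$, with a uniform sign $\sigma$. The point $\sigma e_1$ minimizes them, and the first round costs at least $G/4$ on average. So $\mathcal R_T\gtrsim G$.\qed
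\end{itemize}

\subsection{Proof of Theorem~\ref{thm:price}}\label{app:price}
By scaling, we take $G=4$, so that $\mu\le1$ and $\varrho\le\sqrt T$. Let $T_0$ be a large universal constant.

\emph{Step 1: cases covered by Theorem~\ref{thm:minimax}.} We have $\Psi\gtrsim\Psi^{\rm ad}$ in the following three cases.
\begin{itemize}[label={--},leftmargin=15pt]
\item $d\ge T^2$. Then $d/(1+\varrho)\ge d^{3/4}/2$, so the second terms are comparable. If $s\le\sqrt d$, then $H_s\gtrsim\ln(4dT)$. Otherwise $s>T$, and the third term of $\Psi$ exceeds $G$.
\item $d<T^2$ and $T<T_0$. Then $\ln(4dT)$ is bounded.
\item $d<T^2$, $T\ge T_0$ and $s/\mu\le T^{2/5}$. Then $\varrho/s\ge T^{1/10}/4$, so $H_s\gtrsim\ln(4dT)$. Moreover $\Psi^{\rm ad}\lesssim T^{-3/5}\ln T\lesssim T^{-1/2}$, which handles the first two terms of $\Psi$.
\end{itemize}
From now on, $d<T^2$, $T\ge T_0$ and $s/\mu>T^{2/5}$.

\emph{Step 2: the gradients.} Let $A=32B$ and $V_t=\sum_{n\le t}\|\htheta_n\|_2^2$. Given signs $\xi_1,\dots,\xi_T$, feed the algorithm with
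\[
g_t=-\xi_t\mathbf 1+\nu_t\htheta_t,\qquad\nu_t=\sqrt{\frac A{A+V_{t-1}}}\le1,
\]
where $\mathbf 1=(1,\dots,1)$. For any $\mu'\in(0,1]$, the losses $g_t^\top\theta+\frac{\mu'}2\|\theta-\htheta_t\|_2^2$ are $\mu'$-strongly convex, satisfy (A1), and have gradient $g_t$ at $\htheta_t$. The algorithm therefore follows the same trajectory for all $\mu'$, and
\begin{equation}\label{eq:same}
TR_T(\theta)=\sum_{t=1}^Tg_t^\top(\htheta_t-\theta)-\frac{\mu'}2\sum_{t=1}^T\|\htheta_t-\theta\|_2^2 .
\end{equation}
The hypothesis gives $\sum_tg_t^\top\htheta_t\le\mu'V_T/2+A/(2\mu')$. With $\mu'=\sqrt{A/(A+V_T)}$, this is at most $\sqrt{A(A+V_T)}$.

On the other hand, comparison with an integral gives $\sum_t\nu_t\|\htheta_t\|_2^2\ge2\sqrt{A(A+V_T)}-2A$. Setting $W=2A+\sum_t\xi_t\mathbf 1^\top\htheta_t$, we deduce
\begin{equation}\label{eq:W}
\sum_{t=1}^Tg_t^\top\htheta_t\ge2\sqrt{A(A+V_T)}-W,\qquad\text{hence}\qquad W\ge\sqrt{A(A+V_T)}>0 .
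\end{equation}

\emph{Step 3: the signs.} We use a rare event for a random walk, as in \cite{SM12}. For independent uniform signs, $\E[W]=2A$. Let $\lambda=\frac18\ln T$. By the moderate deviation form of the de Moivre--Laplace theorem \cite[Sec.~VII.6]{F68}, the probability that $\sum_t\xi_t\ge\sqrt{T\lambda}$ is equivalent to $T^{-1/16}/\sqrt{2\pi\lambda}$ as $T\to\infty$. It therefore exceeds $T^{-1/8}$ for $T\ge T_0$.

Since $W>0$, some sign sequence satisfies both $\sum_t\xi_t\ge\sqrt{T\lambda}$ and $W\le2AT^{1/8}$. Fix it. By \eqref{eq:W}, $V_T\le4AT^{1/4}$ and
\begin{equation}\label{eq:small}
\sum_{t=1}^Tg_t^\top\htheta_t-V_T\ge-W-V_T\ge-6AT^{1/4}\ge-192T^{3/8}.
\end{equation}

\emph{Step 4: the comparator.} Let $v=\sum_t\nu_t\htheta_t$. By the Cauchy--Schwarz inequality, and since $y\le2\ln(1+y)$ on $[0,1]$,
\[
\|v\|_2^2\le TA\sum_{t=1}^T\frac{\|\htheta_t\|_2^2}{A+V_{t-1}}\le2TA\ln\Big(1+\frac{V_T}A\Big)\le2TA\ln T .
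\]
So at most $64A\le d/2$ coordinates have $v_i>\frac12\sqrt{T\lambda}$. All the others satisfy $\sum_tg_{t,i}\le-\frac12\sqrt{T\lambda}$. Choose $k=\lceil s/2\rceil$ of the latter. Let $\theta$ equal $a=\min\{1/k,\sqrt{\lambda/T}/(4\mu)\}$ on them and $0$ elsewhere.

We use \eqref{eq:same} with $\mu'=\mu$, the bound $\frac12\|\htheta_t-\theta\|_2^2\le\|\htheta_t\|_2^2+ka^2$, and \eqref{eq:small}:
\[
TR_T(\theta)\ge\frac{ka}2\sqrt{T\lambda}-\mu Tka^2-192T^{3/8}\ge\min\Big\{\frac{\sqrt{T\lambda}}4,\frac{k\lambda}{16\mu}\Big\}-192T^{3/8}.
\]
The minimum is $\gtrsim T^{2/5}$, so it is at least twice the last term when $T_0$ is large enough. Since $\lambda\asymp\ln(4dT)$, we conclude that $R_T(\theta)\gtrsim\Psi^{\rm ad}$.\qed

\subsection{Proof of Theorem~\ref{thm:loja}}\label{app:loja}
Since $R_T\le2G$, we may assume $\eps\le G$. Let $S$ be the union of the supports of the points of $\Theta^*$. A generic convex combination of finitely many vectors has the union of their supports as its support, so $|S|\le d_0$.

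In Steps 1 and 2, $\htheta_t$ is the prediction of one copy of Prox-GAD with $k\ge d_0$. We write $\Delta_t=F_t(\htheta_t)-F_t(\theta^*)\ge0$, and $u_m$ for the Euclidean projection of $c_m$ on $\Theta^*$.

\emph{Step 1: a pathwise bound.} We have $\|g_t'\|_\infty\le G+48G\kappa_m\le2G$ and $\eta\le\kappa_m$. On a coordinate $i\in S$, add Lemma~\ref{lem:prod} for expert $1$ over all rounds to Lemma~\ref{lem:descent} over each session. The terms in $(z_{t,i}-y_{t,i})^2$ have a nonpositive coefficient and can be dropped. On a coordinate outside $S$, Lemma~\ref{lem:prod} for expert $0$ costs at most $k/(d\eta)$. Hence
\[
\sum_m\sum_{t\in I_m}\big[h_t^\top(z_t-u_m)-\kappa_m\|z_t-u_m\|_2^2\big]\le\frac k\eta\ln\frac{2ed}k+\sum_m\Big[\kappa_mn_m\|c_m-u_m\|_2^2+\frac k{\kappa_m}\Big].
\]
Apply Lemma~\ref{lem:reduction} to $g_t'$, with $2G$ in place of $G$, and use
\[
2(\htheta_t-c_m)^\top(\htheta_t-u_m)\ge\|\htheta_t-u_m\|_2^2-\|c_m-u_m\|_2^2 .
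\]
The terms $12G\kappa_m\|\htheta_t-u_m\|_2^2$ cancel, which leaves
\begin{equation}\label{eq:path}
\sum_m\sum_{t\in I_m}g_t^\top(\htheta_t-u_m)\le\frac{6Gk}\eta\ln\frac{2ed}k+\sum_m\Big[18G\kappa_mn_m\|c_m-u_m\|_2^2+\frac{6Gk}{\kappa_m}\Big].
\end{equation}

\emph{Step 2: the triple.} Let
\[
\eta^*=\frac{\mu\eps^{1-\beta}}{128G}=\frac{Gd_0H}{128T\eps}\in\Big[\frac1{128T},\frac1{64}\Big].
\]
On the grids, choose $k\in[d_0,2d_0]$, $\eta\in(\eta^*/2,\eta^*]$, and the largest $b\le(1-\beta)/2$. Then
\begin{equation}\label{eq:budget}
\frac{Gk}\eta\Big(\ln\frac{2ed}k+\Lambda\Big)\lesssim T\eps\qquad\text{and}\qquad\sum_{m=0}^M2^{-b(M-m)}\lesssim\Lambda .
\end{equation}
For the second bound, the sum is at most $M+1\lesssim\ln(eT)$. If $b>0$, then $b>(1-\beta)/4$, and the sum is also $\lesssim1/(1-\beta)$. If $b=0$, then $1-\beta<2^{1-N}$ and $\Lambda=\ln(eT)$.

Set $\eps_m=\eps2^{(M-m)/2}$. By the choice of $\eta$ and $b$, and since $n_{M-1}\le T$ when $M\ge1$,
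\begin{equation}\label{eq:kappa}
\kappa_m\le\eta2^{b(M-m)}\le\frac{\mu\eps_m^{1-\beta}}{128G}\qquad\text{and}\qquad\sum_{m<M}n_m\eps_m\le5T\eps .
\end{equation}
We now bound the two sums in \eqref{eq:path}. For $m\ge1$, the convexity of $\dist(\cdot,\Theta^*)^2$ and (A3) give $n_m\|c_m-u_m\|_2^2\le\frac2\mu\sum_{t\in I_{m-1}}\Delta_t^\beta$. Therefore
\[
18G\kappa_mn_m\|c_m-u_m\|_2^2\le\frac12\sum_{t\in I_{m-1}}\eps_m^{1-\beta}\Delta_t^\beta\le\frac12\sum_{t\in I_{m-1}}\Delta_t+\frac12n_{m-1}\eps_{m-1}.
\]
For $m=0$, the same quantity is at most $Gk\lesssim T\eps$.

The terms $Gk/\kappa_m$ with $\kappa_m=\eta2^{b(M-m)}$ sum to $\lesssim T\eps$, by \eqref{eq:budget}. For any other $m$, we have $\kappa_m=1/64<\eta2^{b(M-m)}$. Then \eqref{eq:kappa} and $\mu\le(2G)^\beta$ force $\eps_m>2G$. Such an $m$ is smaller than $M$ and has $Gk\le n_m\eps_m$, so these terms also sum to $\lesssim T\eps$.

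Altogether, for a universal constant $C$,
\begin{equation}\label{eq:self}
\sum_m\sum_{t\in I_m}g_t^\top(\htheta_t-u_m)\le\frac12\sum_{t=1}^T\Delta_t+CT\eps .
\end{equation}
The point $u_m$ is known at the start of session $m$ and minimizes $F_t$. So $\E_{t-1}[g_t^\top(\htheta_t-u_m)]\ge\Delta_t$, and taking expectations in \eqref{eq:self} proves (i).

\emph{Step 3: a deviation inequality.} Let $\theta_t,\theta_t'\in\cB_1$ be predictable, and set $r_t=\nabla\ell_t(\theta_t)^\top(\theta_t-\theta_t')$ and $\delta_t=F_t(\theta_t)-F_t(\theta_t')$. Let $\zeta>0$ and $0<\lambda\le\lambda^*:=\min\{1/(4G),\alpha\zeta^{1-\beta}/2\}$. By (A2),
\[
2\lambda\E_{t-1}[r_t^2]\le\zeta^{1-\beta}\big(\E_{t-1}[r_t]-\delta_t\big)^\beta\le\E_{t-1}[r_t]-\delta_t+\zeta .
\]
Since $|\lambda r_t|\le1/2$, and $1/(1+v)\le1-v+2v^2$ for $|v|\le1/2$, we get
\[
\E_{t-1}\Big[\frac1{1+\lambda r_t}\Big]\le1-\lambda(\delta_t-\zeta)\le e^{-\lambda(\delta_t-\zeta)} .
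\]
Thus $\prod_te^{\lambda(\delta_t-\zeta)}/(1+\lambda r_t)$ is a positive supermartingale. By Markov's inequality, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:dev}
\sum_{t=1}^T\delta_t\le T\zeta+\frac1\lambda\Big(x+\sum_{t=1}^T\ln(1+\lambda r_t)\Big).
\end{equation}

\emph{Step 4: aggregation.} Take $\zeta=(X/(\alpha T))^{1/(2-\beta)}$; we may assume $\zeta\le2G$. As $X\ge1$, we have $\alpha\zeta^{1-\beta}/2=X/(2T\zeta)\ge1/(4GT)$. So one of the rates $\lambda$ of the aggregated algorithm lies in $(\lambda^*/2,\lambda^*]$, and it satisfies $X/\lambda\le8GX+4T\zeta$. We apply \eqref{eq:dev} twice with this $\lambda$.

First, let $\theta_t$ be the aggregated prediction and $\theta_t'$ the prediction of the copy chosen in Step 2. By Lemma~\ref{lem:prod}, $\sum_t\ln(1+\lambda r_t)$ is at most the logarithm of the number of experts, which is $\lesssim X$. So the cumulative risk of the aggregated algorithm exceeds that of the copy by $\lesssim T\zeta+GX$.

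Second, let $\theta_t$ be the prediction of the copy, and $\theta_t'=u_m$ for $t\in I_m$. Using $\ln(1+\lambda r_t)\le\lambda r_t$ and \eqref{eq:self}, we get $\sum_t\Delta_t\lesssim T\eps+T\zeta+GX$. Adding the two bounds proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:lojalow}}\label{app:lojalow}
Apply Proposition~\ref{prop:low} with $k=d_0$, $m=\lfloor d/k\rfloor$ and
\[
\nu=512\mu\eps^{1-\beta}=\frac{512G^2kH}{T\eps},\qquad q^2=64He^{\Lambda/2},\qquad a=\frac{qG}{\nu\sqrt T},\qquad\psi(\theta)=\frac G4\big(\|\theta\|_2-a\sqrt k\big)_+ .
\]
The hypotheses give $\nu\le G/4$ and $ka=e^{\Lambda/4}\eps\sqrt{T/H}/(64G)\le1$. Also $q^2\ge64\ln(em)$ and $\ln(mq)\ge H/4$. Hence $\E[R_T(\theta^*)]\gtrsim G^2kH/(\nu T)\gtrsim\eps$.

It remains to check (A3). Let $\theta\in\cB_1$ and $D=\|\theta-\theta^*\|_2\le2$. The excess risk of $\theta$ is $\Delta=\frac\nu2D^2+\psi(\theta)$.

If $D\le4a\sqrt k$, then $\frac\nu2D^2\le8\nu ka^2=e^{\Lambda/2}\eps$. Since $(1-\beta)\Lambda\le1$,
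\[
\mu D^2\le\frac{2\mu}\nu\big(e^{\Lambda/2}\eps\big)^{1-\beta}\Delta^\beta\le\frac{\sqrt e}{256}\Delta^\beta\le\Delta^\beta .
\]
If $D>4a\sqrt k$, then $\|\theta\|_2-a\sqrt k\ge D-2a\sqrt k\ge D/2$, so $\Delta\ge GD/8$. Therefore
\[
\mu D^2\le4\mu(D/2)^\beta\le16\mu G^{-\beta}\Delta^\beta\le\Delta^\beta ,
\]
which completes the proof.\qed

\end{document}
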